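\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Global circularization in the Kepler problem with monotone drag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kepler problem with a drag force $-k(|u|,|\dot u|)\dot u$, where $k$ is any coefficient that is nonincreasing in the distance and nondecreasing in the speed. We give a necessary and sufficient condition for circularization in terms of the value $k_0(a)=k(a,a^{-1/2})$ on circular orbits. If $k_0(a)\to\infty$ and $a^{3/2}k_0(a)\to0$ as $a\to0$, then the eccentricity tends to zero along every nonrectilinear solution that does not escape. Otherwise it tends to zero only on a null set of initial conditions. For the power laws $k=\delta|\dot u|^\alpha|u|^{-\beta}$, Kristiansen and Ortega described the solutions in an unspecified open set and conjectured that this set is the whole collision set. We prove their conjecture for all parameters, with the unavoidable exception of rectilinear motions when $\alpha+2\beta\le3$. We also find the exact rate of circularization and determine for which $(\alpha,\beta,\delta)$ there are unbounded solutions. The main tool is a Lyapunov-type function, which is linear in coordinates that place the elliptic states on a hyperboloid.
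\end{abstract}
\maketitle

\noindent\textbf{keywords.} Damped Kepler problem, circularization, Lyapunov functions, collisions, escapes.

\tableofcontents

\section{Introduction}
A body that orbits the Sun in a resisting medium loses both energy and angular momentum. The shape of its orbit depends on the balance between the two losses. We consider this balance for
\begin{equation}\label{eq:kepler}
\ddot u+k(|u|,|\dot u|)\,\dot u=-\frac{u}{|u|^3},\qquad u\in\mathbb R^2\setminus\{0\},
\end{equation}
and ask: \emph{for which coefficients $k$, and for which initial conditions, does the eccentricity $e(t)$ tend to zero?} The classical discussions by See \cite{See} and Poincar\'e \cite{Poi} concern the power laws
\begin{equation}\label{eq:power}
k(r,\nu)=\delta\,\nu^\alpha r^{-\beta},\qquad \alpha,\beta\ge0,\quad\delta>0,
\end{equation}
and rest on averaged equations. Averaged criteria are still in use, see e.g.\ \cite{BSPR,HC}. They do not by themselves decide the limit of $e(t)$, since the orbit ends in the singularity.

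The rigorous theory includes early qualitative results by Corne and Rouche \cite{CR} and Diacu \cite{Dia}. For linear drag, $\alpha=\beta=0$, Margheri, Ortega and Rebelo \cite{MOR1} proved that the eccentricity vector has a limit. They extended this to a class of coefficients $k(r)$ in \cite{MOR2}, where they also found asymptotically circular orbits. For linear drag these orbits are exceptional, see Kristiansen \cite{Kri}. Margheri and Misquero \cite{MM} studied the global dynamics for $\alpha=0$, $\beta>0$.

The closest work is that of Kristiansen and Ortega \cite{KO}, who treated \eqref{eq:power} for $\alpha+\beta>0$ by blowup and normal forms. They proved that a circularizing solution exists if and only if
\begin{equation}\label{eq:gamma}
-3<\gamma<0,\qquad \gamma:=\alpha+2\beta-3.
\end{equation}
For each value of the parameters they also described the solutions in some nonempty open set, obtained from the local stability of an equilibrium. They conjectured that this set consists of all collision solutions, and addressed the conjecture only for $\gamma=0$. They also asked for a description of the unbounded solutions.

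In this paper we settle the conjecture, and we answer the question above for every $k$ that is nonincreasing in $r$ and nondecreasing in $\nu$. No homogeneity, analyticity or growth condition is assumed. Put $k_0(a):=k(a,a^{-1/2})$. The condition that replaces \eqref{eq:gamma} is
\begin{equation}\label{eq:C}
k_0(a)\to\infty\quad\text{and}\quad a^{3/2}k_0(a)\to0\qquad\text{as }a\to0.\tag{C}
\end{equation}
In words, on small circular orbits the drag force is large compared with the speed and small compared with gravity. Under \eqref{eq:C}, every nonrectilinear solution that does not escape circularizes. If \eqref{eq:C} fails, almost no solution does. For instance, $k=\log(2+\nu)$ and $k=r^{-3/2}/\log(3+1/r)$ both satisfy \eqref{eq:C}.

The mechanism is familiar from averaging. Drag near the pericenter lowers $e$, drag near the apocenter raises it, and the virial identity shows that the two effects cancel for constant $k$, see \cite[Section 4]{HC}. We turn this into an exact identity, \eqref{eq:G} below, which holds for all $e<1$ and involves no averaging. Its error term depends only on the variation of $a^{3/2}k_0(a)$ along the solution, and monotonicity is enough to control that variation.

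\subsection{Overview}
Section~\ref{sec:basic} fixes the notation and Section~\ref{sec:main} states the results. Section~\ref{sec:coord} introduces two systems of coordinates, and Section~\ref{sec:escape} separates collisions from escapes. Sections~\ref{sec:circ} and~\ref{sec:absence} prove that \eqref{eq:C} is sufficient and necessary. Sections~\ref{sec:neg}--\ref{sec:crit} treat the power laws with $\gamma<0$, $\gamma>0$ and $\gamma=0$. The proofs are assembled in Section~\ref{sec:complete}, and Section~\ref{sec:disc} discusses what remains open. None of the proofs depends on the papers cited above.

\section{Basic notions}\label{sec:basic}
\subsection{The undamped system}
The phase space is $\cP=(\mathbb R^2\setminus\{0\})\times\mathbb R^2$. We identify $\mathbb R^2$ with $\mathbb C$ and write $u=r\ee^{i\theta}$ and $\nu=|\dot u|$. After a reflection we may assume that the angular momentum $l=r^2\dot\theta$ is nonnegative. The energy and the eccentricity vector are
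\begin{equation}\label{eq:ecc}
E=\frac{\nu^2}2-\frac1r,\qquad
\cE=-il\dot u-\ee^{i\theta}=\Big(\frac{l^2}r-1-il\dot r\Big)\ee^{i\theta}.
\end{equation}
For $k=0$ the quantities $l,E,\cE$ are conserved. The eccentricity $e=|\cE|$ satisfies $e^2=1+2El^2$.

\subsection{The damped system}
We call $k$ a \emph{monotone drag} if it is continuous on $(0,\infty)\times[0,\infty)$, the force $k\dot u$ is locally Lipschitz on $\cP$, and on $(0,\infty)^2$ the function $k$ is positive and $C^1$ with
\[
\partial_rk\le0\le\partial_\nu k.
\]
This is assumed throughout, and it holds for \eqref{eq:power}. It implies that $k_0$ is nonincreasing and that
\begin{equation}\label{eq:sandwich}
k_0\big(\max\{r,\nu^{-2}\}\big)\le k(r,\nu)\le k_0\big(\min\{r,\nu^{-2}\}\big).
\end{equation}
Along a solution of \eqref{eq:kepler},
\begin{equation}\label{eq:rates}
\dot l=-kl,\qquad \dot E=-k\nu^2,\qquad \dot\cE=-2k(\cE+\ee^{i\theta}).
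\end{equation}
Each solution is taken on its maximal forward interval $[0,\omega)$. Limits along it refer to $t\to\omega$.

\begin{definition}
A solution is \emph{rectilinear} if $l=0$. It is a \emph{collision solution} if $u(t)\to0$, and an \emph{escape solution} if $\omega=\infty$ and $r(t)\to\infty$. As in \cite{KO}, it \emph{circularizes} if $e(t)\to0$.
\end{definition}

Rectilinear solutions have $e\equiv1$, so they never circularize.

\section{Main results}\label{sec:main}
\begin{theorem}\label{thm:general}
Let $k$ be a monotone drag. Every solution of \eqref{eq:kepler} is a collision solution or an escape solution, and the former holds if the energy is negative at some time. Moreover:
\begin{enumerate}
\item If \eqref{eq:C} holds, then every nonrectilinear collision solution circularizes.
\item If $\limsup_{a\to0}a^{3/2}k_0(a)>0$, then no solution circularizes.
\item If $k_0$ is bounded, then the initial conditions of the circularizing solutions form a null set.
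\end{enumerate}
In particular, circularization occurs on a nonempty open set if and only if \eqref{eq:C} holds.
\end{theorem}

The three cases are exhaustive, because $k_0$ is monotone. In (3), ``null'' cannot be replaced by ``empty'', as linear drag shows \cite{Kri,MOR2}. Monotonicity cannot be dropped, see Remark~\ref{rem:mono}. For the power laws we obtain more detail.

\begin{theorem}\label{thm:power}
Let $k$ be given by \eqref{eq:power} with $\alpha+\beta>0$. The initial conditions of the collision solutions form a nonempty open set, and the following holds.
\begin{enumerate}
\item Let $-3<\gamma<0$. Every nonrectilinear collision solution has $\omega<\infty$, $\theta\to\infty$, $e\to0$ and $l^{\alpha+2\beta}\sim(\alpha+2\beta)\delta(\omega-t)$. More precisely,
\begin{equation}\label{eq:rate}
\cE=\begin{cases}
2i\delta\, l^{|\gamma|}\ee^{i\theta}+o(l^{|\gamma|})&\text{if }2\alpha+3\beta>3,\\[2pt]
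A\,l^{\alpha+\beta}+2i\delta\, l^{|\gamma|}\ee^{i\theta}+o(l^{\alpha+\beta})&\text{if }2\alpha+3\beta\le3.
\end{cases}
\end{equation}
The constant $A\in\mathbb C$ depends on the solution and vanishes only on a null set of initial conditions.
\item Let $\gamma>0$. Along every collision solution $\theta$ has a finite limit $\theta_\omega$, and
\[
\cE\to-\ee^{i\theta_\omega},\qquad \dot r\sim-(r^{\beta-2}/\delta)^{1/(\alpha+1)}.
\]
We have $\omega=\infty$ if and only if $\beta\ge\alpha+3$.
\item Let $\gamma=0$. Every nonrectilinear collision solution has $\omega<\infty$ and $e\to\min\{2\delta,1\}$. If $\delta\le\frac12$, then $\theta\to\infty$. If $\delta>\frac12$, then $\theta$ has a finite limit $\theta_\omega$ and $\cE\to-\ee^{i\theta_\omega}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:escape}
Let $k$ be given by \eqref{eq:power}. Unbounded solutions exist if and only if one of the following holds:
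\begin{enumerate}
\item $\beta>1$ or $\gamma>0$;
\item $\alpha=\beta=1$ and $\delta<\frac12$;
\item $\gamma=0$, $\alpha>1$ and $\delta\le\frac2{\alpha-1}\big(\frac{\alpha-1}{2(\alpha+1)}\big)^{(\alpha+1)/2}$.
\end{enumerate}
In these cases their initial conditions contain a nonempty open set. Every unbounded solution is an escape solution. Along it $\theta,l,E$ have finite limits $\theta_\omega,l_\omega,E_\omega$, and
\begin{equation}\label{eq:esclimit}
\cE\to-\big(1+il_\omega\sqrt{2E_\omega}\big)\ee^{i\theta_\omega}.
\end{equation}
If $\beta\le1$, then $E_\omega=0$.
\end{theorem}

Thus, if $-3<\gamma<0$ and $\beta\le1$, every nonrectilinear solution circularizes.

\begin{remark}\label{rem:compare}\normalfont
Some special cases were known. For $\alpha=0$, the collision solutions with $\gamma>0$ are described in \cite[Theorem 6]{MM}, and we claim no novelty for the escape threshold. The case $\gamma=0$ is discussed globally in \cite[Section 7]{KO}.

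Our formulas differ from the arXiv version of \cite{KO} in three places. The critical limit is given there as $4\delta^2$, which is the limit of $e^2$. The borderline $\beta=\alpha+3$ has $\omega=\infty$, in agreement with Section~5 of \cite{KO} but not with the statement of its Theorem~3.1. Finally, \eqref{eq:ecc} and \eqref{eq:rate} show that for $0<\alpha+\beta<1$ the radial velocity is unbounded along almost every solution, whereas \cite[Remark 3.2]{KO} asserts that it tends to zero.
\end{remark}

\section{Changes of variables}\label{sec:coord}
\subsection{Speed and direction of motion}
Where $\nu>0$, we use variables in the spirit of McGehee \cite{McG}:
\[
s=r\nu^2,\qquad q=\dot r/\nu\in[-1,1],\qquad d\sigma=(\nu/r)\,dt,\qquad K=kr/\nu.
\]
From $\ddot r=\nu^2(1-q^2)/r-r^{-2}-k\dot r$ and $\dot\nu=-q/r^2-k\nu$ we obtain, with $'=d/d\sigma$,
\begin{equation}\label{eq:qs}
\begin{aligned}
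q'&=(1-q^2)(1-1/s),&\qquad r'&=rq,&\qquad E'&=-K\nu^2,\\
s'&=(s-2)q-2Ks,&\theta'&=\sqrt{1-q^2}.
\end{aligned}
\end{equation}
Here $s=2+2rE$ and $1-e^2=s(2-s)(1-q^2)$, and $l>0$ if and only if $|q|<1$. For the power laws,
\begin{equation}\label{eq:K}
K=\delta\nu^{\alpha-1}r^{1-\beta}=\delta s^{(\alpha-1)/2}r^{-\gamma/2}.
\end{equation}

\subsection{The hyperboloid}
Suppose that $l>0$ and $E<0$. Let $a=-1/(2E)$ be the semimajor axis, and put
\[
c=1-\frac ra,\qquad \xi=\frac{r\dot r}{\sqrt a},\qquad \lambda=-\log a,\qquad d\tau=\frac{dt}{r\sqrt a}.
\]
Then
\begin{equation}\label{eq:rnu}
r=a(1-c),\qquad \nu^{-2}=a\frac{1-c}{1+c},\qquad c^2+\xi^2=e^2=1-\frac{l^2}a.
\end{equation}
Hence the point
\[
(X_0,X_1,X_2):=\frac{(1,c,\xi)}{\sqrt{1-e^2}}=\frac{\sqrt a}l(1,c,\xi)
\]
lies on the hyperboloid $X_0^2-X_1^2-X_2^2=1$. We measure the drag on the actual orbit, and on the circular orbit of the same energy, by
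\[
\eps=a^{3/2}k(r,\nu),\qquad \eta=a^{3/2}k_0(a).
\]

\begin{lemma}\label{lem:X}
With $'=d/d\tau$ we have $\lambda'=2\eps(1+c)>0$, $r'=a\xi$ and
\begin{equation}\label{eq:X}
X_0'=-2\eps X_1,\qquad X_1'=-X_2-2\eps X_0,\qquad X_2'=X_1.
\end{equation}
Consequently $G:=X_0+2\eta X_2$ satisfies
\begin{equation}\label{eq:G}
G'=-2(\eps-\eta)X_1+2\eta'X_2.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:rates} and \eqref{eq:rnu}, $a'=-2\eps(1+c)a$ and $l'=-\eps(1-c)l$. This gives the equations for $\lambda$ and $X_0=\sqrt a/l$. The identity $r'=a\xi$ is the definition of $\xi$. It yields $c'=-\xi-2\eps(1-c^2)$, and so the equation for $X_1=cX_0$. Finally, $X_2=r\dot r/l$, and the virial identity $\frac d{dt}(r\dot r)=c/r-kr\dot r$ gives $\dot X_2=c/(rl)$, that is, $X_2'=X_1$. Equation \eqref{eq:G} follows from \eqref{eq:X}.
\end{proof}

Write $b(\lambda):=k_0(\ee^{-\lambda})$, which is a nondecreasing function.

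\begin{lemma}\label{lem:bounds}
The following inequalities hold:
\begin{enumerate}
\item $(\eps-\eta)c\ge0$;
\item $k\ge b(\lambda+c)$ if $c\ge0$;
\item $b(\lambda-3|c|)\le k\le b(\lambda+3|c|)$ if $|c|\le\frac12$;
\item $k\le k_0(a/7)$ if $c\le\frac34$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $a$, both $r$ and $\nu^{-2}$ in \eqref{eq:rnu} decrease with $c$, and both equal $a$ at $c=0$. This gives (1). The other claims follow from \eqref{eq:sandwich}. For (2), both quantities are at most $a\ee^{-c}$. For (3), both lie between $a\ee^{-3|c|}$ and $a\ee^{3|c|}$. For (4), both are at least $a/7$.
\end{proof}

\section{Collisions and escapes}\label{sec:escape}
The first result of this section holds for every monotone drag.

\begin{proposition}\label{prop:dich}
\begin{enumerate}
\item If $E<0$ at some time, then $u\to0$. If also $l>0$, then $a\to0$.
\item If $E\ge0$ on $[0,\omega)$, then $\sigma\to\infty$. Either $q\equiv-1$ and $u\to0$, or the solution escapes, $\theta,l,E$ converge and \eqref{eq:esclimit} holds.
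\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $E\to-\infty$, then $r\le-1/E\to0$ and $a\to0$. So suppose that $E$ has a finite negative limit. If $r(t_n)$ stayed away from $0$ for some $t_n\to\omega$, the states at the times $t_n$ would lie in a compact subset of $\cP$. Then $\omega=\infty$, and the solution through any limit point of these states would have constant energy. It would satisfy $\dot u\equiv0$ by \eqref{eq:rates}, which is impossible. Hence $r\to0$, and $s=2+2rE\to2$.

If $l>0$, then $\sigma\to\infty$, because $|(\log r)'|\le1$ in \eqref{eq:qs}. Eventually $(\artanh q)'=1-1/s\ge\frac13$, so $q\to1$, which contradicts $r\to0$. Thus $E\to-\infty$ whenever $l>0$.

(2) Now $s\ge2$. If $\sigma$ were bounded, $r$ and $\nu$ would stay in compact subsets of $(0,\infty)$. Then $\omega=\infty$ and $d\sigma/dt$ would be bounded away from $0$, a contradiction. If $q\equiv-1$, then $r=r(0)\ee^{-\sigma}\to0$. Otherwise $q\equiv1$ or $(\artanh q)'\ge\frac12$. In both cases $q\to1$ and $\theta'=O(\ee^{-\sigma/2})$. So $\theta$ converges and $r\to\infty$. The monotone quantities $l,E\ge0$ converge, and $\nu\to\sqrt{2E_\omega}$. This gives $\omega=\infty$ and, by \eqref{eq:ecc}, the limit \eqref{eq:esclimit}.
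\end{proof}

In particular, the nonrectilinear collision solutions are those with $l>0$ whose energy becomes negative. Their initial conditions form a nonempty open set.

\begin{proposition}\label{prop:escape}
For \eqref{eq:power}, an open set of solutions escapes in the cases (1)--(3) of Theorem~\ref{thm:escape}, and no solution escapes in any other case. If $\beta\le1$, every escape solution has $E_\omega=0$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:dich}, a solution with $q(0)>-1$ escapes if and only if $s\ge2$ at all times. While $s\ge2$, the variable $q$ is nondecreasing.

\emph{The case $\beta>1$.} Start with $r>R\ge1$, $q>\frac12$ and $\frac12<E<1$. While $E\ge0$ we have $\nu\le2$ and $r\ge R\ee^{\sigma/2}$. By \eqref{eq:qs} and \eqref{eq:K}, the loss of energy is at most $2^{\alpha+2}\delta R^{1-\beta}/(\beta-1)$. This is less than $\frac12$ for large $R$, so the solution escapes.

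\emph{The case $\gamma>0$.} For large $R$ the region $\{s>3,\ q>\frac12,\ r>R\}$ is forward invariant. Indeed, at $s=3$ we have $s'\ge\frac12-2\delta\,3^{(\alpha+1)/2}R^{-\gamma/2}>0$.

\emph{The case $\gamma=0$.} Here $s'=g(s)-(s-2)(1-q)$, where
\[
g(s)=s-2-2\delta s^{(\alpha+1)/2},\qquad g(2)<0.
\]
If $g$ has no zero in $(2,\infty)$, then $s'\le g(s)<0$ for $s\ge2$. So $s$ falls below $2$, and no solution escapes. Otherwise let $s_0>2$ be the smallest zero. Then $dg/ds\ge0$ at $s_0$, so $g(s)\ge-C(s-s_0)^2$ on $[s_0,s_0+1]$ for some $C>0$. For $0<d\le1/(2s_0)$ consider the region
\[
1-d<q<1,\qquad s>s_0+2s_0(1-q).
\]
Where the last inequality becomes an equality, we have $s\le s_0+1$ and $q'\ge\frac12(1-q)$. Hence, at such points,
\[
\big(s-2s_0(1-q)\big)'\ge(1-q)\big(-4Cs_0^2d-(s_0-1)+s_0\big).
\]
This is positive for small $d$. The region is then forward invariant and consists of escape solutions.

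The function $g$ has a zero in $(2,\infty)$ exactly when $2\delta$ is a value of $(s-2)s^{-(\alpha+1)/2}$ there. If $\alpha<1$, that is, $\beta>1$, this holds for all $\delta$. If $\alpha=1$, it holds for $\delta<\frac12$. If $\alpha>1$, the maximum is attained at $s=2(\alpha+1)/(\alpha-1)$, which gives condition (3).

\emph{The case $\beta\le1$.} Along an escape solution, $E'=-\delta\nu^{\alpha+1}r^{1-\beta}$ is integrable and $\nu$ converges. So $\nu\to0$ and $E_\omega=0$. Suppose that also $\gamma<0$. Then $K\to\infty$, by the first expression in \eqref{eq:K} if $\alpha<1$ and by the second if $\alpha\ge1$. Eventually $s'\le s(1-2K)\le-s$, contrary to $s\ge2$. So no solution escapes.
\end{proof}

\begin{lemma}\label{lem:open}
For \eqref{eq:power}, the initial conditions of the collision solutions form an open set.
\end{lemma}
\begin{proof}
If $\alpha+2\beta<1$, no solution escapes and the set is $\cP$. Let $\alpha+2\beta\ge1$. If $E\ge0$ and $r\le1$, then
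\[
E'=-\delta s^{(\alpha+1)/2}r^{(1-\alpha-2\beta)/2}\le-\delta.
\]
By Proposition~\ref{prop:dich}(2), no collision solution keeps $E\ge0$. So the set is described by the open condition that $E$ becomes negative.
\end{proof}

\section{Circularization under condition (C)}\label{sec:circ}
This section contains the main step of the paper.

\begin{proposition}\label{prop:circ}
If \eqref{eq:C} holds, then every nonrectilinear collision solution circularizes.
\end{proposition}

Fix such a solution. By Proposition~\ref{prop:dich}, it eventually enters the domain of Lemma~\ref{lem:X}, and $\lambda$ increases to $\infty$. We use the time $\tau$. By \eqref{eq:C}, $\eta\to0$, so we may assume that $\eta\le\frac14$. Then $G=X_0(1+2\eta\xi)\ge\frac12$. From \eqref{eq:G} and Lemma~\ref{lem:bounds}(1),
\begin{equation}\label{eq:logG}
(\log G)'\le-(\eps-\eta)c+4|\eta'|.
\end{equation}
We compare the two terms on intervals of fixed length in $\lambda$. Fix $e_0\in(0,1)$ and put $c_0=e_0/4$ and $h=c_0/2$. For large integers $n$, let $J_n$ be the $\tau$-interval on which $nh\le\lambda\le(n+1)h$. Define
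\[
b_n=b(nh),\qquad \eta_n=\ee^{-3nh/2}b_n,\qquad \bar\eta_n=\sup_{j\ge n}\eta_j,\qquad \psi_n=1-\frac{b_n}{b_{n+1}}\in[0,1).
\]
The two parts of \eqref{eq:C} give
\begin{equation}\label{eq:psi}
\sum_n\psi_n=\infty,\qquad \bar\eta_n\to0.
\end{equation}
For the first statement, note that $\prod_{n=M}^N(1-\psi_n)=b_M/b_{N+1}\to0$ as $N\to\infty$.

\begin{lemma}\label{lem:error}
There is a constant $C_h$ such that, for $M\le N$,
\[
\sum_{n=M}^N\int_{J_n}|\eta'|\,d\tau\le C_h\,\bar\eta_M\Big(1+\sum_{n=M}^N\psi_n\Big).
\]
\end{lemma}
\begin{proof}
Since $\eta=\ee^{-3\lambda/2}b(\lambda)$, with $b$ and $\lambda$ monotone and $h\le\frac18$,
\[
\int_{J_n}|\eta'|\,d\tau\le\ee^{-3nh/2}\big(b_{n+1}-b_n+\tfrac32hb_{n+1}\big)\le2\eta_{n+1}.
\]
The definitions give $\eta_{n+1}=\ee^{-3h/2}\eta_n+\psi_n\eta_{n+1}$. Summing this identity, we obtain
\[
(1-\ee^{-3h/2})\sum_{n=M}^N\eta_{n+1}\le\eta_M+\bar\eta_M\sum_{n=M}^N\psi_n.\qedhere
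\]
\end{proof}

\begin{lemma}\label{lem:gain}
There is $\rho>0$ such that, for all large $n$, if $e\ge e_0$ on $J_n$, then
\[
\int_{J_n}(\eps-\eta)c\,d\tau\ge\rho\,\psi_{n+1}.
\]
\end{lemma}
\begin{proof}
Split $J_n$ into $J^+=\{c\ge c_0\}$ and $J^-=\{c<c_0\}$. On $J^+$ we have $k_0(a)\le b_{n+1}$, and $k\ge b_{n+2}$ by Lemma~\ref{lem:bounds}(2). So $(\eps-\eta)c\ge c_0\psi_{n+1}\eps$ on $J^+$. The integrand is nonnegative on $J^-$. It therefore suffices to show that
\begin{equation}\label{eq:Jplus}
\int_{J^+}\eps\,d\tau\ge\frac h{2048}.
\end{equation}
Since $\lambda'\le4\eps$, we have $\int_{J_n}\eps\,d\tau\ge h/4$. So we may assume that $\int_{J^-}\eps\,d\tau\ge h/8$.

By Lemma~\ref{lem:bounds}(4) and \eqref{eq:C}, $\eps$ is uniformly small on $J_n\cap\{c\le\frac34\}$ for large $n$. In particular, the measure $|J^-|$ is as large as we wish. Write $c+i\xi=e\,\ee^{i\varphi}$. By \eqref{eq:X}, $\varphi'=1+2\eps\xi/e^2$. Hence, for large $n$,
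\[
\tfrac12\le\varphi'\le2\qquad\text{on }J_n\cap\{\cos\varphi\le\tfrac34\}.
\]
Let $J^*=J_n\cap\{\cos\varphi\ge\frac12\}$. On this set $c\ge2c_0$, so $J^*\subset J^+$. Let $N$ be the number of components of $J_n\setminus J^*$. Each has length at most $8\pi/3$, so $|J^-|\le8\pi N/3$, and $N\ge2$ for large $n$. Between two consecutive components, $\varphi$ passes from $-\pi/3$ to $\pi/3$ modulo $2\pi$. It then crosses $[\pi/4,\pi/3]$, which takes a time of at least $\pi/24$. Therefore
\[
|J^*|\ge(N-1)\pi/24\ge|J^-|/128.
\]

Now compare any instant in $J^*$ with any instant in $J^-$, marking the values by $*$ and $-$. We have $a_*\le\ee^ha_-$ and $1-2c_0\le\ee^{-c_0}(1-c_0)$. Hence
\[
r_*\le a_*(1-2c_0)\le a_-(1-c_0)\le r_-.
\]
Since $\nu^2=(1+c)/r$, also $\nu_*\ge\nu_-$. So $k_*\ge k_-$, and $\eps_*\ge\ee^{-3h/2}\eps_-\ge\frac12\eps_-$. It follows that $\int_{J^*}\eps\,d\tau\ge\frac1{256}\int_{J^-}\eps\,d\tau$, which proves \eqref{eq:Jplus}.
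\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circ}]
Suppose that $e\ge e_0$ on $[\tau_1,\tau_2]$, where $\tau_1\in J_M$ and $\tau_2\in J_N$. Put $\Psi=\sum_{n=M+2}^N\psi_n$, an empty sum being zero. We integrate \eqref{eq:logG}, and apply Lemma~\ref{lem:error} and, for $M<n<N$, Lemma~\ref{lem:gain}. If $M$ is large, this gives
\begin{equation}\label{eq:stretch}
\log\frac{G(\tau_2)}{G(\tau_1)}\le-\rho\Psi+4C_h\bar\eta_M(3+\Psi)\le-\frac\rho2\Psi+12C_h\bar\eta_M.
\end{equation}
By \eqref{eq:psi} and $G\ge\frac12$, the inequality $e\ge e_0$ cannot hold for all late times. So there are times $t$ arbitrarily close to $\omega$ with $e<e_0$.

Let $\tau_2$ be a late time with $e(\tau_2)>e_0$, and let $\tau_1$ be the last earlier time with $e=e_0$. By the previous paragraph, $M\to\infty$ as $N\to\infty$. Then \eqref{eq:stretch} gives $G(\tau_2)\le(1+o(1))G(\tau_1)$. Since $G=(1+o(1))(1-e^2)^{-1/2}$, we conclude that $\limsup e\le e_0$. As $e_0$ was arbitrary, $e\to0$.
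\end{proof}

\section{Absence of circularization when (C) fails}\label{sec:absence}
A circularizing solution eventually has $e<1$, that is, $l>0$ and $E<0$. By Proposition~\ref{prop:dich} it has $\lambda\to\infty$, and clearly $c,\xi\to0$. Condition \eqref{eq:C} can fail in two ways.

\subsection{Strong drag}
\begin{proposition}\label{prop:strong}
If $\limsup_{a\to0}a^{3/2}k_0(a)>0$, then no solution circularizes.
\end{proposition}
\begin{proof}
Choose $\lambda_j\to\infty$ with $\ee^{-3\lambda_j/2}b(\lambda_j)\ge\eta_*>0$. Suppose that a solution circularizes, and let $I_j$ be the $\tau$-interval on which $\lambda_j+1\le\lambda\le\lambda_j+2$. For large $j$ we have $|c|\le\frac13$ on $I_j$. Then $k\ge b(\lambda_j)$ by Lemma~\ref{lem:bounds}(3), and $\lambda'\ge\eps\ge\ee^{-3}\eta_*$. So the lengths of the $I_j$ are bounded. Since $(\log r)'=\xi/(1-c)\to0$, the change of $\log r$ on $I_j$ tends to $0$. But $\log r=-\lambda+\log(1-c)$ changes by $-1+o(1)$, a contradiction.
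\end{proof}

\subsection{Bounded drag}
\begin{proposition}\label{prop:bounded}
If $k_0$ is bounded, the initial conditions of the circularizing solutions form a null set.
\end{proposition}

Let $k_\infty=\lim_{a\to0}k_0(a)\in(0,\infty)$. By \eqref{eq:sandwich}, $k\le k_\infty$ everywhere. We show that circularizing solutions approach the circular states too fast for the flow to carry a positive volume along with them.

\begin{lemma}\label{lem:fast}
Along a circularizing solution, $k\to k_\infty$, $c=o(a^{3/2})$ and $\xi\sim-2k_\infty a^{3/2}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:bounds}(3) gives $k\to k_\infty$. So $\eps\sim\eta\sim k_\infty a^{3/2}$ and $\lambda'\sim2k_\infty a^{3/2}$. In particular $\tau\to\infty$. Put $Y=X_1+i(X_2+2\eta X_0)$, which tends to $0$. By \eqref{eq:X},
\[
Y'=iY-2(\eps-\eta)X_0+2i\eta'X_0-4i\eta\eps X_1.
\]
Write $b'$ for the $\tau$-derivative of $b(\lambda(\tau))$. Then $\eta'=-3k_\infty^2a^3(1+o(1))+a^{3/2}b'$. Hence, for large $\tau$,
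\[
Y'=iY-6ik_\infty^2a^3+R,\qquad |R|\le3|\eps-\eta|+3a^{3/2}b'+o(a^3).
\]
Let $D(\tau)=\sup_{[\tau,\infty)}|Y|$, so that $|c|\le D(\tau)$ on $[\tau,\infty)$. We estimate the integrals of these terms over $[\tau,\infty)$, with the right-hand sides evaluated at $\tau$. Using $\lambda$ as the variable and Lemma~\ref{lem:bounds}(3),
\[
\int_\tau^\infty|\eps-\eta|\le C\int_\lambda^\infty\big(b(x+3D)-b(x-3D)\big)\,dx\le6CD\big(k_\infty-b(\lambda-3D)\big)=o(1)D.
\]
Also
\[
\int_\tau^\infty a^{3/2}b'\le a^{3/2}(k_\infty-b)=o(a^{3/2}),\qquad \int_\tau^\infty a^3=O(a^{3/2}).
\]
Finally, $a^3$ decreases to $0$, so an integration by parts gives $\big|\int_\tau^\infty a^3\ee^{-i\tilde\tau}d\tilde\tau\big|\le2a^3$. Integrating $(\ee^{-i\tau}Y)'$ from $\tau$ to $\infty$, we find $|Y|\le o(1)(D+a^{3/2})$. Both $D$ and $a$ are nonincreasing. Taking the supremum over later times therefore gives $D=o(a^{3/2})$, and the claim follows.
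\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Consider a circularizing solution. Since $l\to0$ and $k\to k_\infty$, we have $\omega=\infty$ and $l=\ee^{-(k_\infty+o(1))t}$. Lemma~\ref{lem:fast} gives $e=O(l^3)$ and
\[
\frac{\dot r}r=\frac{\xi\sqrt a}{r^2}\to-2k_\infty,\qquad \frac{\dot\nu}\nu=-\frac{\dot r}{r(1+c)}-k\to k_\infty.
\]
For large $t$, therefore, $\frac{d}{dt}k=\dot r\,\partial_rk+\dot\nu\,\partial_\nu k\ge\frac12k_\infty\,\nu\,\partial_\nu k$. As $k$ is bounded, $\int^\infty\nu\,\partial_\nu k\,dt<\infty$.

On $\{l>0\}$ the vector field of \eqref{eq:kepler} is $C^1$, with divergence $-2k-\nu\,\partial_\nu k$. So the Jacobian $\mathcal J_t$ of the time-$t$ map, at our initial condition, is at least a positive constant times $\ee^{-2k_\infty t}$. Thus every circularizing initial condition belongs, for some $j\in\mathbb N$, to the set $S_j$ on which
\[
\mathcal J_t\ge\ee^{-3k_\infty t},\qquad e(t)\le\ee^{-2k_\infty t},\qquad 0<l(t)\le1\qquad\text{for all }t\ge j.
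\]
The volume element of $\cP$ is $dr\,d\theta\,d\dot r\,dl$. By \eqref{eq:ecc}, $e\le\bar e$ implies $|l^2/r-1|\le\bar e$ and $|\dot r|\le\bar e/l$. So the set $\{e\le\bar e,\ 0<l\le1\}$ has volume $O(\bar e^{\,2})$ as $\bar e\to0$. The time-$t$ map is injective, and hence the volume of $S_j$ is $O(\ee^{3k_\infty t}\ee^{-4k_\infty t})$ for all large $t$. It is therefore zero.
\end{proof}

\section{The rate of circularization for $-3<\gamma<0$}\label{sec:neg}
From here on $k$ is given by \eqref{eq:power}, and $\mu:=\alpha+\beta$. We have $k_0=\delta a^{-(\gamma+3)/2}$ and $\eta=\delta a^{-\gamma/2}$, so \eqref{eq:C} is the same as \eqref{eq:gamma}.

\begin{proposition}\label{prop:neg}
Item (1) of Theorem~\ref{thm:power} holds.
\end{proposition}

For $l>0$ put
\[
Z=\ee^{-i\theta}\cE,\qquad x=\delta l^{-\gamma},\qquad \zeta=-\log l,\qquad m(Z)=|1+Z|^\alpha(1+\operatorname{Re}Z)^{\beta-2}.
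\]
These are close to the coordinates of \cite[Section 6]{KO}. By \eqref{eq:ecc}, $|1+Z|=l\nu$ and $1+\operatorname{Re}Z=l^2/r$, so $k/\dot\theta=xm$. With $'=d/d\theta$, the equations \eqref{eq:rates} become
\begin{equation}\label{eq:Z}
Z'=-iZ-2xm(Z)(1+Z),\qquad x'=\gamma x^2m(Z),\qquad \zeta'=xm(Z).
\end{equation}
The next lemma extends the divergence computation made for $\gamma=0$ in \cite[Section 7]{KO}.

\begin{lemma}\label{lem:area}
The map that sends the value of $Z$ at $l=l_0$ to its value at $l=l_1$ multiplies the measure $m(Z)\,d\operatorname{Re}Z\,d\operatorname{Im}Z$ by $(l_1/l_0)^{2\mu}$.
\end{lemma}
\begin{proof}
We have $dZ/d\zeta=F$, where $mF=-iZ/x-2m(1+Z)$. The first term has zero divergence. The density $m$ is homogeneous of degree $\mu-2$ in $1+Z$, so $\operatorname{div}(mF)=-2\mu m$. Liouville's formula gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neg}]
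By Propositions~\ref{prop:dich} and~\ref{prop:circ}, $Z\to0$ and $l\to0$. Hence $x\to0$ and $d\theta/d\zeta\to\infty$, so $\theta\to\infty$. Also $kl^{\alpha+2\beta}\to\delta$. Thus $\frac d{dt}l^{\alpha+2\beta}\to-(\alpha+2\beta)\delta$, which gives $\omega<\infty$ and the asymptotics of $l$.

Next, $2m(Z)(1+Z)=2+\mu Z+(\mu-2)\bar Z+O(|Z|^2)$. Put $U=Z-2ix+(4+2\gamma)x^2$. In the equation for $U$ obtained from \eqref{eq:Z}, the terms $x$ and $x^2$ cancel, and
\[
U'=-iU-\mu xU-(\mu-2)x\bar U+O\big(x(x^2+|U|^2)\big).
\]
The substitution $B=\ee^{i\theta}\big(U-\frac i2(\mu-2)x\bar U\big)$ removes the terms $-iU$ and $x\bar U$. Dividing by $\zeta'=x(1+O(x+|B|))$, we obtain
\begin{equation}\label{eq:B}
\frac{dB}{d\zeta}=-\mu B+O(x^2+|B|^2),\qquad \cE=B+2ix\ee^{i\theta}+O(x^2+x|B|).
\end{equation}
Since $B\to0$ and $x=\delta\ee^{-|\gamma|\zeta}$, Gronwall's inequality gives $B=O(l^\kappa)$ for every $\kappa<\min\{\mu,2|\gamma|\}$.

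The inequality $2\alpha+3\beta>3$ means $\mu>|\gamma|$, and in that case $B=o(x)$. If $\mu\le|\gamma|$, take $\kappa>\mu/2$. Then the derivative of $\ee^{\mu\zeta}B$ is integrable by \eqref{eq:B}, so $l^{-\mu}B$ has a limit $A$. This proves \eqref{eq:rate}.

Finally, let $\mu\le|\gamma|$, and fix $l_0>0$ and $d>0$. Let $T_j$ be the set of values of $Z$ at $l=l_0$ for which $l\to0$ and $|Z-2ix|\le d\,l^\mu$ whenever $l\le1/j$. By Lemma~\ref{lem:area} with $l_1\to0$, the weighted area of $T_j$ is at most $\pi d^2l_0^{2\mu}$. The sets $T_j$ increase with $j$, and their union contains $\{A=0\}$. Letting $d\to0$, we see that $\{A=0\}$ has zero area for each $l_0$. Since $(\theta,l,Z)$ are smooth coordinates on $\{l>0\}$, Fubini's theorem completes the proof.
\end{proof}

\begin{remark}\label{rem:mono}\normalfont
Lemma~\ref{lem:area} holds for all real $\alpha,\beta$. The coefficient $k=(r\nu)^{-1/2}$ satisfies \eqref{eq:C}, but it decreases with $\nu$. It has $\mu=0$, so the weighted area is preserved. A circularizing solution has $l\to0$, since otherwise it would stay in a compact set on which $k>0$. The last paragraph of the proof, with the discs $|Z|\le d$, then shows that only a null set circularizes. So Theorem~\ref{thm:general}(1) fails without monotonicity.
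\end{remark}

\section{Collisions for $\gamma>0$}\label{sec:pos}
\begin{proposition}\label{prop:pos}
Item (2) of Theorem~\ref{thm:power} holds.
\end{proposition}
\begin{proof}
We scale the velocity by the speed at which drag balances gravity. Up to constants this is the last chart of \cite[Section 4.1]{KO}, which we use globally. Put
\[
p=\frac{\beta-2}{\alpha+1},\qquad \nu_*=\delta^{-1/(\alpha+1)}r^p,\qquad \chi=r\nu_*^2=\delta^{-2/(\alpha+1)}r^{\gamma/(\alpha+1)}.
\]
Write $\dot u=\nu_*w\ee^{i\theta}$ with $w=P+iQ$. With $'=r^2\nu_*\,d/dt$, equation \eqref{eq:kepler} becomes
\begin{equation}\label{eq:w}
w'=-1-|w|^\alpha w-\chi(pP+iQ)w,\qquad r'=\chi Pr,\qquad \theta'=\chi Q.
\end{equation}
Along a collision solution $\chi\to0$. Moreover, $\chi|w|^2=2+2rE\le2+2rE(0)$ is bounded, and hence so is the last term in the equation for $w$. Thus $|w|'\le C-|w|^{\alpha+1}$ where $w\ne0$, and $w$ is bounded. That term is therefore $o(1)$. Also $(\log r)'$ is bounded, so the new time tends to infinity.

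For the Euclidean inner product on $\mathbb C$,
\[
\langle w+1,|w|^\alpha w+1\rangle=\tfrac12(|w|^\alpha+1)|w+1|^2+\tfrac12(|w|^\alpha-1)(|w|^2-1)\ge\tfrac12|w+1|^2.
\]
Hence $(|w+1|^2)'\le-|w+1|^2+o(1)$, and $w\to-1$. This means that $\dot r\sim-\nu_*$. So $\omega=\infty$ if and only if $\int_0^1r^{-p}dr=\infty$, that is, $\beta\ge\alpha+3$.

By \eqref{eq:w}, $Q'=-\big(|w|^\alpha+(p+1)\chi P\big)Q=-(1+o(1))Q$. So $Q$ decays exponentially and $\theta$ converges. Finally, $|\cE+\ee^{i\theta}|=l\nu\le\chi|w|^2\to0$.
\end{proof}

\section{The critical case $\gamma=0$}\label{sec:crit}
\begin{proposition}\label{prop:crit}
Item (3) of Theorem~\ref{thm:power} holds.
\end{proposition}

Fix a nonrectilinear collision solution. We may assume that $0<s<2$. We have $|q|<1$, and $\sigma\to\infty$ because $r\to0$.

\begin{lemma}\label{lem:small}
If $\delta<\frac12$, then $s\to1$ and $q\to-2\delta$.
\end{lemma}
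\begin{proof}
Here $\eta\equiv\delta$ and $\eps=\delta(1+c)^{\alpha/2}(1-c)^{-3/2}$, so \eqref{eq:X} is autonomous. By \eqref{eq:G}, $G'\le0$, with equality only if $X_1=0$. Since $G\ge(1-2\delta)X_0$, the orbit stays in a compact part of the hyperboloid. Then $\lambda'$ is bounded, so $\tau\to\infty$. The only orbit within $X_1=0$ is the equilibrium with $X_2=-2\delta X_0$. By LaSalle's principle, $c\to0$ and $\xi\to-2\delta$. It remains to note that $s=1+c$ and $q=\xi/\sqrt{1-c^2}$.
\end{proof}

\begin{lemma}\label{lem:large}
If $\delta\ge\frac12$, then $q\to-1$, eventually $s<1$, and $s\to s_*\in(0,1]$. We have $s_*=1$ if and only if $\delta=\frac12$.
\end{lemma}
\begin{proof}
By \eqref{eq:qs} and \eqref{eq:K}, $s'=(s-2)q-2\delta s^{(\alpha+1)/2}$. While $s\ge1$, the variable $q$ is nondecreasing and $s'\le\max\{0,-q\}-1<0$. So $s$ falls below $1$ and stays there. From then on $q$ decreases to a limit $q_\infty$.

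Suppose that $q_\infty>-1$. Then $(\artanh q)'=1-1/s$ is integrable, and hence so is $1-s$. As $s'$ is bounded, $s\to1$. But then $s'\to-q_\infty-2\delta<0$, a contradiction. Thus $q\to-1$, and $s'=f(s)+o(1)$ with $f(s)=2-s-2\delta s^{(\alpha+1)/2}$. We have $df/ds\le-1$, $f(0)>0$ and $f(1)=1-2\delta$. So $s$ converges to the unique zero $s_*$ of $f$, which has the stated properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
The two lemmas and $1-e^2=s(2-s)(1-q^2)$ give $e\to\min\{2\delta,1\}$. They also show that $\frac d{dt}r^{3/2}=\frac32q\sqrt s$ has a negative limit, so $\omega<\infty$.

Put $z=\sqrt{1-q^2}=\theta'$. If $\delta<\frac12$, then $z$ has a positive limit and $\theta\to\infty$. If $\delta>\frac12$, then
\[
(\log z)'=q(1-s)/s
\]
has a negative limit. So $\theta$ converges, and $|\cE+\ee^{i\theta}|=sz\to0$.

If $\delta=\frac12$, put $y=1-s$, which is eventually positive. For large $\sigma$ we have $q\le z^2-1$, and hence
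\[
y'\le(1+y)q+1\le-y+2z^2.
\]
If $\theta$ were bounded, $z$ would be integrable, and then so would $z^2$ and $y$. The formula for $(\log z)'$ would show that $\log z$ converges, contrary to $z\to0$. So $\theta\to\infty$.
\end{proof}

\section{Completing the proofs}\label{sec:complete}
In Theorem~\ref{thm:general}, the alternative between collision and escape is Proposition~\ref{prop:dich}. Items (1), (2) and (3) are Propositions~\ref{prop:circ}, \ref{prop:strong} and~\ref{prop:bounded}. The last assertion follows because the nonrectilinear collision solutions fill a nonempty open set. Theorem~\ref{thm:power} combines Lemma~\ref{lem:open} with Propositions~\ref{prop:neg}, \ref{prop:pos} and~\ref{prop:crit}. Theorem~\ref{thm:escape} follows from Propositions~\ref{prop:dich} and~\ref{prop:escape}. \qed

\section{Discussion}\label{sec:disc}
For monotone drag, circularization is decided by the values of $k$ on small circular orbits. It holds either for all bounded nonrectilinear solutions or for almost none. For the power laws, the behavior found locally in \cite{KO} is that of all nonrectilinear collision solutions. The range $-3<\gamma<0$ is further divided by the line $2\alpha+3\beta=3$. Below this line, the eccentricity vector of almost every collision solution has a limiting direction. Above it, the vector turns with the body and is asymptotically perpendicular to $u$.

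We have not classified the growth rates of the escape solutions, nor described the boundary of the escape set. Coefficients that are not monotone are also left open. By Remark~\ref{rem:mono}, a criterion for them must involve more than $k_0$. The identities \eqref{eq:X} and \eqref{eq:G} do not use monotonicity and remain available for that problem.

\end{document}
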